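\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{rk}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\def\<{\langle}
\def\>{\rangle}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\cR{{\mathcal R}}
\def\cP{{\mathcal P}}
\def\cL{{\mathcal L}}
\def\Fix{\operatorname{Fix}}
\newcommand{\sh}[2]{{}^{#1}{#2}}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}

\title[The realization problem for Reidemeister numbers]
{The realization problem for Reidemeister numbers and the Gauss congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the realization problem for the Reidemeister numbers of iterated maps, for all sequences above a fixed exponential bound.

A sequence $r_n\ge (2^n-1)^2$ has the form $R(f^n)$ for a self-map $f$ of a compact polyhedron if and only if it is the lower limit of a computable double sequence. A single closed $4$-manifold carries all these sequences. In particular, the Gauss congruences for Reidemeister numbers can fail on a closed manifold, and the Reidemeister zeta function can be transcendental or divergent.

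In the opposite direction, we prove the Gauss congruences for endomorphisms of all finitely generated residually finite groups, without using a twisted Burnside theorem. Even for these groups the zeta function can be transcendental.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and formulation of results}

\begin{dfn}
An endomorphism $\phi$ of a group $G$ defines an action $x\mapsto gx\phi(g)^{-1}$ of $G$ on itself. Its orbits are the \emph{$\phi$-conjugacy classes}. They form a set $\cR(\phi)$, whose cardinality $R(\phi)\in\N\cup\{\infty\}$ is the \emph{Reidemeister number}. We call $\phi$ \emph{tame} if all $R(\phi^n)$ are finite. It then has a \emph{Reidemeister zeta function}
$$
R_\phi(z)=\exp\sum_{n\ge 1}\frac{R(\phi^n)}{n}\,z^n .
$$
\end{dfn}

Here $\N=\{1,2,\dots\}$, and we put $\N_0=\N\cup\{0\}$. If a self-map $f$ of a connected compact polyhedron induces $\phi$ on the fundamental group, then $R(\phi^n)$ is the number $R(f^n)$ of fixed point classes of $f^n$, empty ones included \cite{Jiang}. The \emph{realization problem} asks which sequences arise in this way.

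Whenever a twisted Burnside theorem is available, $R(\phi^n)$ counts the points of period $n$ of a map on a dual object. This gives the \emph{Gauss congruences}
\begin{equation}\label{eq:gauss}
\sum_{d\mid n}\mu(d)\,R(\phi^{n/d})\equiv 0 \pmod n ,
\end{equation}
where $\mu$ is the M\"obius function. Fel'shtyn and Troitsky \cite{FT06} obtained them in this way for finitely generated groups of type~I, and put them forward as necessary conditions for the realization problem. We show that for general polyhedra, above an exponential bound, the only restriction comes from computability.

\begin{dfn}
A sequence $r_n\in\N\cup\{\infty\}$ is \emph{admissible} if
$r_n=\liminf_{k\to\infty}g(n,k)$ for a computable function $g:\N\times\N\to\N$.
\end{dfn}

For example, every computable sequence of positive integers is admissible.

\begin{teo}[Main Theorem]\label{teo:main}
There is a finitely presented group $U$ with the following property. For any sequence $r_n\in\N\cup\{\infty\}$ with $r_n\ge(2^n-1)^2$ for all $n$, the following are equivalent:
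\begin{enumerate}
\item the sequence is admissible;
\item there is an endomorphism $\phi$ of $U$ with $R(\phi^n)=r_n$ for all $n$;
\item there is an endomorphism $\phi$ of some finitely presented group with $R(\phi^n)=r_n$ for all $n$.
\end{enumerate}
\end{teo}

The implication (3)$\Rightarrow$(1) needs no lower bound on $r_n$. We do not know whether the bound can be removed from (1)$\Rightarrow$(3). The topological form of the theorem is Theorem~\ref{teo:top}. It has the following consequence.

\begin{cor}\label{cor:counter}
There is a smooth self-map $f$ of a closed $4$-manifold such that all $R(f^n)$ are finite, the congruence \eqref{eq:gauss} fails for every square-free $n>1$, and the Reidemeister zeta function is
$$
e^z\,\frac{(1-2z)^2}{(1-z)(1-4z)}.
$$
\end{cor}

The congruences cannot fail if the fundamental group is residually finite.

\begin{teo}[Congruences for residually finite groups]\label{teo:congr}
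Let $\phi$ be an endomorphism of a finitely generated residually finite group, and let $R(\phi^n)<\infty$ for some $n$. Then for every $d\mid n$
$$
R(\phi^d)=\#\Fix\bigl[\phi^d:\cR(\phi^n)\to\cR(\phi^n)\bigr].
$$
Consequently the left-hand side of \eqref{eq:gauss} is a non-negative multiple of $n$.
\end{teo}

Residual finiteness does not, however, force the zeta function to be rational. For a set $\pi$ of primes let $n_\pi$ be the largest divisor of $n$ having all its prime factors in $\pi$.

\begin{teo}\label{teo:rf}
For every set of primes $\pi\supset\{2,3,5\}$ there is an injective endomorphism $\phi$ of a finitely generated residually finite group such that
$$
R(\phi^n)=3^n-2+60^{\,n-n_\pi}\qquad\text{for all } n.
$$
For all but countably many $\pi$ the function $R_\phi(z)$ is transcendental.
\end{teo}

The congruences \eqref{eq:gauss} go back to Fel'shtyn and Hill \cite{FH}. Beyond groups of type I, they were proved for automorphisms of virtually polycyclic groups \cite{FT07} and for maps of infra-solvmanifolds of type (R) \cite{FL}; see also \cite{FZ} and the survey \cite{BGW}. For automorphisms, the congruences of Theorem~\ref{teo:congr} would follow from a twisted Burnside theorem for all finitely generated residually finite groups. Such a theorem was announced in \cite{FT12}, but was later treated as a conjecture, and was proved under a finite rank assumption in \cite{Tr}.

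The rationality of $R_\phi(z)$ has been a central question since this function was introduced \cite{F91,F00}. It holds for infra-nilmanifolds \cite{DD}, for torsion-free virtually polycyclic groups \cite{Dere} and, by a recent theorem of Tertooy \cite{Ter}, for all virtually polycyclic groups. The non-rational examples of \cite{FZ,BFZ} are on infinitely generated groups. They suggested a dichotomy between rationality and a natural boundary, and the function in Corollary~\ref{cor:counter} has neither property.

\medskip
The paper goes from the easier results to the harder one. Theorem~\ref{teo:congr} is proved in Section~\ref{sec:rf}. In Section~\ref{sec:wr} we compute twisted conjugacy classes in wreath products and prove Theorem~\ref{teo:rf}, which displays the main construction in a simple form. Section~\ref{sec:hnn} prepares the coefficient groups, and Section~\ref{sec:fp} contains the proof of the Main Theorem. Examples are discussed in Section~\ref{sec:ex}, and continuous maps in Section~\ref{sec:top}.

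We borrow several known devices. Storing countably many elements in one element of a wreath product goes back to B.~H. and H.~Neumann \cite{NN}. Finite presentations are obtained by Higman's rope trick \cite{Hig}, together with the embedding theorem of \cite{BORS}. The use of wires in the plane and of a program that knows its own index is modelled on the self-simulating tilings of Durand, Romashchenko and Shen \cite{DRS}.

\section{Residually finite case}\label{sec:rf}

Throughout the paper we use that $x$ and $\phi^l(x)$ are $\phi^n$-conjugate whenever $n\mid l$. This follows from $\phi^n(x)=x^{-1}\,x\,\phi^n(x)$.

The first lemma is due to Jabara \cite{Jab} for automorphisms; see \cite{Sen} for endomorphisms.

\begin{lem}\label{lem:stab}
Let $\theta$ be an endomorphism of a finitely generated residually finite group $G$ with $R(\theta)<\infty$. Then all stabilizers of the action $x\mapsto gx\theta(g)^{-1}$ are finite.
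\end{lem}

\begin{proof}
The fully invariant subgroups of finite index in $G$ have trivial intersection. In the quotient by such a subgroup the induced action has at most $R(\theta)$ orbits. The orders $m_i$ of the corresponding stabilizers satisfy $\sum_i 1/m_i=1$. With a bounded number of terms this equation has finitely many solutions. So the $m_i$ are bounded independently of the quotient, and the same bound holds in $G$.
\end{proof}

The next lemma is a counting form of Shintani descent \cite{Shin}. For related formulas in finite groups see \cite{ST}.

\begin{lem}\label{lem:descent}
Let $\Gamma=K\rtimes\<t\>$ with $t$ of infinite order, and let $d\mid n$. Suppose that the centralizer $C_K(x)$ is finite for all $x\in Kt^n$. Then the number of $K$-conjugacy classes in $Kt^d$ equals the number of $K$-conjugacy classes in $Kt^n$ invariant under conjugation by $t^d$.
\end{lem}

\begin{proof}
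The group $K$ acts by conjugation, with finite stabilizers, on
$$
Z=\{(x,y)\in Kt^n\times Kt^d : xy=yx\}.
$$
Let $m\in[0,\infty]$ be the sum, over all orbits, of the reciprocal of the order of the stabilizer. We compute $m$ in two ways.

Fix $x\in Kt^n$. The orbits lying over the class of $x$ contribute
$\#\{y:(x,y)\in Z\}/\#C_K(x)$. The set in the numerator is a coset of $C_K(x)$ if the class of $x$ is $t^d$-invariant, and is empty otherwise. So $m$ is the number of invariant classes.

Now fix $y\in Kt^d$. The group $C_K(y)\subset C_K(y^{n/d})$ is finite, and $\{x:(x,y)\in Z\}=y^{n/d}C_K(y)$. So every class in $Kt^d$ contributes $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:congr}]
Let $K$ be the direct limit of $G\xrightarrow{\phi}G\xrightarrow{\phi}\cdots$. Let $j:G\to K$ be the map from the first term, and $\alpha$ the automorphism of $K$ induced by $\phi$, so that $\alpha j=j\phi$. Every element of $K$ is sent into $j(G)$ by all large powers of $\alpha$, and $\ker j=\bigcup_k\ker\phi^k$.

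For every $d$, the map $j$ induces a bijection $\cR(\phi^d)\to\cR(\alpha^d)$. It is onto because $x$ is $\alpha^d$-conjugate to $\alpha^{dk}(x)$. If $j(x')=g\,j(x)\,\alpha^d(g)^{-1}$, then for large $k$ the elements $\phi^{dk}(x')$ and $\phi^{dk}(x)$ are $\phi^d$-conjugate in $G$, and hence so are $x'$ and $x$.

For $x\in G$ put $\theta(g)=x\phi^n(g)x^{-1}$, and let $\beta(g)=j(x)\alpha^n(g)j(x)^{-1}$ be the corresponding automorphism of $K$. The stabilizers of $x$ and $j(x)$ are $\Fix\theta$ and $\Fix\beta$. Let $g\in\Fix\beta$. Large powers of $\beta$ send $g$ into $j(G)$, so $g=j(h)$ with $\theta(h)h^{-1}\in\ker j$. For large $k$ the element $\theta^k(h)$ is then fixed by $\theta$, and $j$ maps it to $g$. Thus $\Fix\beta=j(\Fix\theta)$, which is finite by Lemma~\ref{lem:stab}.

Form $K\rtimes\<t\>$ with $tgt^{-1}=\alpha(g)$. The map $x\mapsto xt^d$ identifies $\alpha^d$-conjugacy with $K$-conjugacy in $Kt^d$. So Lemma~\ref{lem:descent} applies and gives the formula for $R(\phi^d)$.

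Finally, $\phi$ acts on the finite set $\cR(\phi^n)$ as a permutation of order dividing $n$. By M\"obius inversion the left-hand side of \eqref{eq:gauss} is the number of points in its cycles of length $n$.
\end{proof}

\section{The case of wreath products}\label{sec:wr}

In a semidirect product $N\rtimes\Z^d$ we write $T^v$ for the element $v\in\Z^d$, and $\sh vg=T^vgT^{-v}$. By $|v|$ we mean the maximum norm. Fix an integer $\lambda\ge2$ and put
$$
C_n=\{0,1,\dots,\lambda^n-2\}^d .
$$

\begin{lem}\label{lem:semi}
Let $\phi$ be an endomorphism of $N\rtimes\Z^d$ with $\phi(N)\subset N$ and $\phi(T^v)=T^{\lambda v}$. Every $\phi^n$-conjugacy class meets $NT^c$ for exactly one $c\in C_n$. For $w,w'\in N$ and $c\in\Z^d$, the elements $wT^c$ and $w'T^c$ are $\phi^n$-conjugate if and only if some $u\in N$ satisfies
$$
u=w\cdot\sh c{\phi^n(u)}\cdot w'^{-1}.
$$
\end{lem}

\begin{proof}
Twisted conjugation by an element of $NT^v$ adds $(1-\lambda^n)v$ to the $\Z^d$-component. This proves the first claim, and shows that an element conjugating $w'T^c$ to $wT^c$ lies in $N$. The equation is a rewriting of $wT^c=u\,w'T^c\,\phi^n(u)^{-1}$.
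\end{proof}

Let $K$ be a group with an endomorphism $\alpha$. The group $\Z^d$ acts on the group $K^{\Z^d}$ of all functions by $(\sh uf)(v)=f(v-u)$. Define an endomorphism $\psi$ of $K^{\Z^d}\rtimes\Z^d$ by
\begin{equation}\label{eq:psi}
\psi(T^v)=T^{\lambda v},\qquad
(\psi f)(v)=\begin{cases}\alpha(f(v/\lambda)),& v\in\lambda\Z^d,\\ 1,&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{lem:solve}
Let $c\in C_n$ and $w,w'\in K^{\Z^d}$. Consider the equation
\begin{equation}\label{eq:f}
f=w\cdot\sh c{\psi^n(f)}\cdot w'^{-1},\qquad f\in K^{\Z^d}.
\end{equation}
If $c\ne0$, it has a unique solution. If $c=0$, its solutions correspond bijectively, by $g=f(0)$, to the solutions $g\in K$ of
\begin{equation}\label{eq:g}
g=w(0)\,\alpha^n(g)\,w'(0)^{-1}.
\end{equation}
The value $f(v)$ is computed by a finite recursion from the values of $w,w'$ at points of norm at most $|v|+2$, and from $g$ if $c=0$.
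\end{lem}

\begin{proof}
Put $v'=(v-c)/\lambda^n$. The equation says that
$f(v)=w(v)\,\alpha^n(f(v'))\,w'(v)^{-1}$, where the middle factor is omitted if $v'\notin\Z^d$. The map $v\mapsto v'$ is a contracting homothety with centre $v_0=-c/(\lambda^n-1)$. We have $|v_0|<1$, and $v_0$ is integral only for $c=0$. The orbit of any lattice point $v\ne v_0$ stays in the ball of radius $|v|+2$ and eventually leaves $\Z^d$. So the recursion determines $f(v)$. At $v=v_0=0$ it becomes \eqref{eq:g}.
\end{proof}

Thus $R(\psi^n)=(\lambda^n-1)^d-1+R(\alpha^n)$. The group $K$ need not be finitely generated, so there is much freedom in choosing $R(\alpha^n)$. The problem is to find a finitely generated, and later a finitely presented, group with the same classes as $K^{\Z^d}\rtimes\Z^d$.

For the rest of this section $d=1$ and $\lambda=3$. Let $A=A_5$, a simple group of order $60$ and exponent $30$. Let $K\subset A^{\N_0}$ be the countable group of sequences that are eventually periodic with a period $p$ satisfying $p=p_\pi$. Put $\alpha(k_0,k_1,\dots)=(1,k_0,k_1,\dots)$.

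\begin{lem}\label{lem:K}
$R(\alpha^n)=60^{\,n-n_\pi}$.
\end{lem}

\begin{proof}
For $w\in K$ there is a unique $E\in A^{\N_0}$ with $w=E\,\alpha^n(E)^{-1}$, namely $E_m=w_mw_{m-n}w_{m-2n}\cdots$. Replacing $w$ by $uw\alpha^n(u)^{-1}$ replaces $E$ by $uE$. So we must count the cosets $KE$ with $E\,\alpha^n(E)^{-1}\in K$.

Let $w$ have eventual period $p=p_\pi$. For large $m$ we have $E_{m+np}=h_mE_m$, where $h_m=w_{m+np}\cdots w_{m+n}$ satisfies $h_{m+np}=h_m$. Hence $E$ has eventual period $30np=qn'$, where $q=30n_\pi p$ and $n'=n/n_\pi$ are coprime.

We regard the tail of a sequence with eventual period $qn'$ as a function of $(i,j)\in\Z/q\times\Z/n'$. The sequence lies in $K$ exactly when this function does not depend on $j$. Put $F(i,j)=E(i,0)^{-1}E(i,j)$. Then $E\,\alpha^n(E)^{-1}\in K$ if and only if $F(i,j)=F(i-n,j)$, that is, $F$ is a function on $\Z/n_\pi\times\Z/n'$. Two sequences lie in one coset if and only if they have the same $F$. The only further condition on $F$ is $F(i,0)=1$. So there are $60^{\,n_\pi(n'-1)}$ cosets.
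\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:rf}]
Embed $A\subset K\subset K^\Z$ as constants. Fix $1\ne a\in A$ and put $b=\psi(a)$. We shall construct one more function $s:\Z\to K$. The group will be $G=N\rtimes\Z$, where $N$ is generated by the translates of $A$, $b$ and $s$.

List in one sequence all pairs $(n,\kappa)\in\N\times K$ and all quadruples $(n,c,w,w')$, where $c\in C_n$ and $w,w'$ are words in the translates of $A,b,s$. If the $k$-th item is a pair, let $f_k$ be the constant function $\kappa$. If it is a quadruple, let $f_k$ be the solution of \eqref{eq:f}, or $1$ if there is none. (For our $\alpha$, equation \eqref{eq:g} has at most one solution.) By Lemma~\ref{lem:solve}, $f_k(v)$ is determined by the values of $s$ at points of norm at most $|v|+B_k$, where $B_k$ depends only on the item.

Choose $2\le l_1<l_2<\cdots$ so that $l_k$ is a multiple of the number $n$ in the $k$-th item and $3^{l_k-1}>2B_k+2$. Define $s$ by
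\begin{equation}\label{eq:s}
s=\sh1{\psi(s)}\cdot\sh2{\psi(b)}\cdot\prod_k\sh{3^{l_k-1}}{\psi^{l_k}(f_k)}.
\end{equation}
The factors are supported in the progressions $1+3\Z$, $2+3\Z$ and $3^{l_k-1}+3^{l_k}\Z$, which are pairwise disjoint and do not contain $0$. The value of the right-hand side at $v$ depends only on values of $s$ at points of smaller norm. So \eqref{eq:s} defines $s$ by recursion.

For each $m$ the function $v\mapsto s(v)_m$ is periodic. Indeed, it involves only the factors with $l_k\le m$, and only the coordinates below $m$ of $s$, $b$ and $f_k$. These are periodic by induction on $m$ and \eqref{eq:f}. Hence $G$ maps to $(A^{m+1})^{\Z/q}\rtimes\Z/q$ whenever $q$ is a common period of the coordinates $0,\dots,m$ of $b$ and $s$. These maps separate the elements of $G$. So the finitely generated group $G$ is residually finite.

By the theorem of Maurer and Rhodes \cite{MR}, every map $A^r\to A$ is given by a word with constants from $A$. View elements of $N$ as functions on $\Z\times\N_0$. It follows that for $h,h'\in N$, the function equal to $h$ on the support of $h'$ and to $1$ elsewhere lies in $N$. Taking translates of $b$ for $h'$, we find $\psi(A)$, $\psi(s)$ and $\psi(b)$ in $N$. So $\psi$ restricts to an injective endomorphism $\phi$ of $G$. Taking translates of $\psi^{l_k}(a)$ for $h'$, we find that $\psi^{l_k}(f_k)\in N$.

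Suppose \eqref{eq:f} is solvable for the $k$-th item $(n,c,w,w')$. Then $\phi^{l_k}(wT^c)$ and $\phi^{l_k}(w'T^c)$ are $\phi^n$-conjugate in $G$, by means of $\psi^{l_k}(f_k)$. Since $n\mid l_k$, so are $wT^c$ and $w'T^c$. The pairs in the list show that every $\alpha^n$-class contains an element $w(0)=\alpha^{l_k}(\kappa)$ with $w\in N$. Now Lemmas~\ref{lem:semi}--\ref{lem:K} give the formula for $R(\phi^n)$.

Different sets $\pi$ give different zeta functions, and only countably many power series with rational coefficients are algebraic.
\end{proof}

\section{HNN extensions and Reidemeister classes}\label{sec:hnn}

We first restate admissibility. Equivalence relations $E_1,E_2,\dots$ on $\N_0$ are \emph{uniformly enumerable} if the set $\{(n,i,j): (i,j)\in E_n\}$ is recursively enumerable.

\begin{lem}\label{lem:adm}
A sequence $r_n$ is admissible if and only if there are uniformly enumerable equivalence relations $E_n$ such that $E_n$ has $r_n$ classes.
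\end{lem}

\begin{proof}
Suppose that pairs generating $E_n$ are listed, at most one at each step. At a given step, call a number a \emph{leader} if it is least in its class for the relation generated so far. There are always infinitely many leaders, and at each step at most one number stops being a leader. The classes of $E_n$ correspond to the permanent leaders.

Given $E_n$, define $g(n,k)$ as follows. If a number stops being a leader at step $k$, let $g(n,k)$ be the number of leaders below it. Otherwise let $g(n,k)=k$. If there are at least $r$ permanent leaders, then $g(n,k)\ge r$ for large $k$. If there are exactly $r<\infty$, then $g(n,k)\le r$ whenever the least non-permanent leader disappears, and this happens infinitely often.

Given $g$, define $E_n$ by joining the $(g(n,k)+1)$-st leader to $0$ at step $k$. There are at least $r$ permanent leaders if and only if $g(n,k)\ge r$ for all large $k$.
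\end{proof}

\begin{cor}\label{cor:nec}
For an endomorphism $\phi$ of a finitely presented group the sequence $R(\phi^n)$ is admissible.
\end{cor}

\begin{proof}
The relations of $\phi^n$-conjugacy on the set of words in the generators are uniformly enumerable.
\end{proof}

Now fix uniformly enumerable equivalence relations $E_n$.

\begin{dfn}
A \emph{labelled group} is a group $\Lambda$ with the following data:
\begin{itemize}
\item a computable list of generators and an algorithm for the word problem;
\item a computable homomorphism $\deg:\Lambda\to\Z$;
\item a word $\tau$ of degree $1$, and a computable family of words $y_{n,i}$ of degree $n$ ($n\in\N$, $i\in\N_0$) with $y_{n,0}=\tau^n$;
\item an algorithm giving each word $x$ of positive degree a \emph{label} $\ell(x)\in\N_0$.
\end{itemize}
Labels of words of degree $n$ are compared by $E_n$, for which we write $\equiv$. We require:
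\begin{itemize}
\item[(L1)] $\ell(x)\equiv\ell(x')$ if $x$ and $x'$ are conjugate in $\Lambda$;
\item[(L2)] $\ell(y_{n,i})\equiv i$;
\item[(L3)] $\ell(x^k)\equiv0$ for $k\ge2$.
\end{itemize}
We put $K=\ker\deg$ and $\alpha(g)=\tau g\tau^{-1}$. An \emph{extension} of $\Lambda$ is a labelled group $\Lambda'\supset\Lambda$, obtained by adding generators, with the same $\tau$ and $y_{n,i}$ and the same degrees and labels of old words. We write $K'$ for its subgroup of degree $0$.
\end{dfn}

Our starting point $\Lambda_0$ is the free group on $\tau$ and the $y_{n,i}$ with $i\ge1$. Conjugates of $y_{n,i}$ get the label $i$, and all other words get the label $0$.

In the next three lemmas, ``one can construct'' means that the data for $\Lambda'$ are computed from those for $\Lambda$ and from the given elements or homomorphism. The procedure relies on the hypotheses and does not check them.

\begin{lem}\label{lem:conj}
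Let $x,x'$ be words of the same positive degree with $\ell(x)\equiv\ell(x')$. One can construct an extension with an element $t\in K'$ such that $t^{-1}xt=x'$.
\end{lem}

\begin{lem}\label{lem:graph}
Fix a finitely generated group $B$ with solvable word problem and a subgroup $C\subset B$ with decidable membership. Let $h:C\to K$ be a computable homomorphism. One can construct an extension $\Lambda'\supset\Lambda\times B$ with $B\subset K'$ and with an element $t\in K'$ such that $t^{-1}ct=h(c)\,c$ for all $c\in C$.
\end{lem}

\begin{proof}[Proof of both lemmas]
Let $\Lambda'$ be the HNN extension given by the stated relations, with base $\Lambda$ in the first case and $\Lambda\times B$ in the second. Give the new generators degree $0$. The associated subgroups are $\<x\>$ and $\<x'\>$, respectively $C$ and $\{h(c)c:c\in C\}$. Membership in them is decidable; in the first case the degree determines the only possible exponent. The isomorphism between them is computable. So we can solve the word problem in $\Lambda'$ and cyclically reduce words.

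To label a word, reduce it cyclically. If the result lies in the base, take the label of its $\Lambda$-component. Otherwise take $0$.

We use the standard description of conjugacy in HNN extensions \cite[Ch.~IV, \S2]{LS}. A cyclically reduced word involving $t$ is not conjugate into the base, nor are its positive powers. Two elements of the base that are conjugate in $\Lambda'$ are joined by a chain of conjugations in the base and applications of the defining isomorphism or its inverse.

In the second lemma the associated subgroups have degree $0$, so a chain of positive degree consists of conjugations in the base. In the first lemma it may also exchange $x^k$ and $x'^k$ for some $k\ge1$. Their labels are equivalent, by hypothesis if $k=1$ and by (L3) if $k\ge2$. This proves (L1) for $\Lambda'$, and (L2) and (L3) follow.
\end{proof}

We need the following consequence of \cite[Theorem~1.1]{BORS}:

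\begin{quote}
\emph{Every finitely generated group $C$ with solvable word problem embeds, without distortion of word length, in a finitely presented group $B$ with a recursive isoperimetric function.}
\end{quote}

In particular, $B$ has solvable word problem. A finite search then decides whether an element of $B$ lies in $C$, and if so writes it in the generators of $C$.

\begin{lem}\label{lem:higman}
Let $F$ be the free group on a finite set $X$, and let $\cL\subset F$ be recursively enumerable. There is a finite presentation $P=\<X\sqcup Y\mid\cP\>$, depending only on $\cL$, with the following properties.
\begin{enumerate}
\item All words of $\cL$ are trivial in $P$.
\item For any labelled group and any homomorphism $h:F\to K$ with $h(\cL)=1$, one can construct an extension and a homomorphism $P\to K'$ that agrees with $h$ on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u_0,u_1,\dots$ be a computable enumeration of $\cL\cup\{1\}$. Let $F_1$ be the free product of a copy of $F$ with $\<y\>\cong\Z$, and let $\sigma:F_1\to F$ be the map killing $y$. Put
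$$
H=\<y^iu_iy^{-i}:i\ge0\>\subset F_1 .
$$
The kernel of the $y$-exponent sum is the free product of the groups $y^iFy^{-i}$, and $H$ is generated by one element from each factor with $i\ge0$. Hence membership in $H$ is decidable. The double $C=F_1*_H\overline F_1$ therefore has solvable word problem. Embed it in a group $B$ as above.

Let $P$ be generated by $X$, the generators of $B$, and a letter $t$. Impose the relations of $B$, the commutation of $X$ with the generators of $B$, and
$$
t^{-1}gt=\sigma(g)\,g,\qquad t^{-1}\bar g\,t=\bar g
$$
for $g$ in the basis of $F_1$. Here $\sigma(g)$ is a word in $X$, while $g,\bar g\in B$. These two relations then hold for all $g\in F_1$. For $g=y^iu_iy^{-i}$ we have $g=\bar g$, so $u_i=\sigma(g)=1$ in $P$. This proves (1).

If $h(\cL)=1$, then $h\sigma$ kills $H$. So there is a homomorphism $C\to K$ equal to $h\sigma$ on $F_1$ and trivial on $\overline F_1$. Applying Lemma~\ref{lem:graph} to it gives (2).
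\end{proof}

\section{The case of finitely presented groups}\label{sec:fp}

In this section $d=2$ and $\lambda=2$, and $e_1,e_2$ is the standard basis of $\Z^2$. We build an endomorphism $\phi$ of a group $U=N\rtimes\Z^2$ together with a homomorphism $\rho:U\to K^{\Z^2}\rtimes\Z^2$ such that $\rho\phi=\psi\rho$. Relations of $U$ will bound $R(\phi^n)$ from above, and $\rho$ will bound it from below.

\subsection{The group $U$}
In the free group on $a,b,t$ consider the words
$$
z_k=t^{-1}a_k\,t\,a_k^{-1},\qquad a_k=b^kab^{-k},\qquad k\ge0 .
$$
We call the $z_k$ \emph{registers}, because their values can be prescribed.

\begin{lem}\label{lem:memory}
Let $g_0,g_1,\dots\in K$ be a sequence in a labelled group, given as a finite list followed by $1$'s. One can construct an extension and values $a,b,t\in K'$ for which $z_k=g_k$ for all $k$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:graph} to the free group $B$ on $a,b$, its subgroup $C$ freely generated by the $a_k$, and $h(a_k)=g_k$.
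\end{proof}

Let $X$ consist of the nine symbols $\sh va$, $\sh vb$, $\sh vt$ with $v\in\{0,e_1,e_2\}$, and let $F$ be the free group on $X$. A \emph{local word} is a word in the elements $\sh v{z_k}\in F$, where $v\in\{0,e_1,e_2\}$ and $k\ge0$.

Divide the registers computably into infinite blocks $Z_0,Z_1,\dots$, and fix an effective enumeration of Turing machines. Let $\cL$ be the set of local words which, for some $j$, involve only registers from $Z_j$ and are printed by the $j$-th machine on input $j$. This set is recursively enumerable. Let $\<X\sqcup Y\mid\cP\>$ be the presentation given by Lemma~\ref{lem:higman}. Put $S=\{a,b,t\}\sqcup Y$ and
$$
U=\bigl\<\,S,\ T^{e_1},T^{e_2}\ \bigm|\ [T^{e_1},T^{e_2}],\ \cP\,\bigr\>,
$$
where a symbol $\sh vx\in X$ is read as $T^vxT^{-v}$.

The group $U$ is finitely presented, and all words of $\cL$ are trivial in it. We have $U=N\rtimes\Z^2$, where $N$ is generated by the translates of $S$. Note that $U$ does not depend on the relations $E_n$.

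\subsection{The endomorphism}\label{ss:endo}
Fix uniformly enumerable equivalence relations $E_n$. We describe an algorithm with input $j$. It allocates registers from $Z_j$ and prints local words in them. It also builds a chain of extensions of $\Lambda_0$, and in them elements $\rho(s)(v)$ of degree $0$, for $s\in S$ and $v\in\Z^2$. The letter $K$ always refers to the current group of the chain.

\emph{We run the algorithm with $j$ equal to its own number.} Thus the words of $\cL$ coming from $Z_j$ are exactly the printed words, and every printed word is a relation of $U$.

For a word $w$ in the translates of $S$, define $\rho(w)$ multiplicatively, using $\rho(\sh us)=\sh u{\rho(s)}$. We shall have $\rho(s)(0)=1$ for all $s\in S$.

Each allocated register receives a \emph{content}. This is a function $\Z^2\to K$, given by a formula in the functions $\rho(s)$. The content of an unallocated register is $1$. We shall arrange that $\rho(z)$ is the content of $z$ for every register $z$. All formulas will have the following property.
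\begin{itemize}
\item[(C)] The value of a content at $v$ can be computed from the values $\rho(s)(u)$ with $|u|\le(|v|+1)/2$.
\end{itemize}

At the start, allocate registers $\wh s,\wh s_1,\wh s_2$ for each $s\in S$, with contents
$$
\psi\rho(s),\qquad \sh{e_1}{\psi\rho(s)},\qquad \sh{e_2}{\psi\rho(s)},
$$
where $\psi$ is defined by \eqref{eq:psi}. Allocate also a register $z_*$. Its content is a fixed computable function which is trivial for $|v|\le5$ and takes all the values $y_{n,i}\tau^{-n}$. Property (C) is clear for these registers.

For $r\in\cP$ let $\wh r$ be the local word obtained by replacing each untranslated letter $s$ by $\wh s$, and each letter $\sh{e_i}s$ by $\sh{e_i}{\wh s_i}$. Print the words
\begin{equation}\label{eq:init}
\wh s_i^{\,-1}\cdot\sh{e_i}{\wh s}\quad(s\in S,\ i=1,2),
\qquad\quad \wh r\quad(r\in\cP).
\end{equation}
Consider the substitution
$$
\phi(s)=\wh s,\qquad \phi(T^v)=T^{2v}.
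$$
By \eqref{eq:init} we have $\phi(r)=\wh r=1$ in $U$ for $r\in\cP$. So $\phi$ defines an endomorphism of $U$, with $\phi(N)\subset N$. If $g$ is a word in $S$ and $k\ge1$, then $\phi^k(g)$ is written as a word in the registers $\wh s$, and is therefore a local word.

\subsection{Merging two classes}\label{ss:task}
A \emph{task} is a quadruple $(n,c,w,w')$, where $n\in\N$, $c\in C_n$, and $w,w'$ are words in the translates of $S$. Fix an effective enumeration of the tasks.

The algorithm works in steps $m=5,6,\dots$. A task with $c\ne0$ is always \emph{ready}. A task with $c=0$ is ready at step $m$ if $\rho(w)(0)$ and $\rho(w')(0)$ are already defined, and the first $m$ steps of the enumeration of $E_n$ show that
\begin{equation}\label{eq:labels}
\ell\bigl(\rho(w)(0)\,\tau^n\bigr)\equiv\ell\bigl(\rho(w')(0)\,\tau^n\bigr).
\end{equation}
We now explain how a ready task is \emph{served} at step $m$.

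If $c=0$, first apply Lemma~\ref{lem:conj} to the two words in \eqref{eq:labels}. The new element solves \eqref{eq:g} for $\rho(w),\rho(w')$. In either case Lemma~\ref{lem:solve} now gives a formula for a function $f$ with
\begin{equation}\label{eq:f2}
f=\rho(w)\cdot\sh c{\psi^n(f)}\cdot\rho(w')^{-1}.
\end{equation}
Choose a multiple $l$ of $n$ such that $D=2^{\,l-n-1}$ satisfies
\begin{equation}\label{eq:D}
D\ge m+2,\qquad D\ge4Q.
\end{equation}
Here $Q\ge1$ is a constant, computable from the task, which is specified in the proof of Lemma~\ref{lem:far}. Put $o=De_1$ and allocate a new register $p$ with content $\sh o{\psi^l(f)}$. We want the following relation to hold in $U$:
\begin{equation}\label{eq:want}
p=\sh o{\phi^l(w)}\cdot\sh{o+2^lc-2^no}{\phi^n(p)}\cdot\sh o{\phi^l(w')^{-1}}.
\end{equation}
It is not local, so we break it into local pieces.

The right-hand side is a product $\prod_i\bigl(\sh{Dv_i}{g_i}\bigr)^{\varepsilon_i}$ with $\varepsilon_i=\pm1$. We attach a function $\gamma_i$ to each factor.
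\begin{itemize}
\item A letter $\sh us$ of $w$ or $w'$ gives $g_i=\phi^l(s)$ and $v_i=e_1+2^{n+1}u$. Put $\gamma_i=\psi^l\rho(s)$.
\item The middle factor gives $g_i=\phi^n(p)$ and $v_i=(1-2^n)e_1+2^{n+1}c$. Put $\gamma_i=\psi^n\bigl(\sh o{\psi^l(f)}\bigr)=\sh{2^no}{\psi^{l+n}(f)}$.
\end{itemize}
The vectors $v_i$ depend only on the task, and their first coordinates $v_{i1}$ are odd. Since $\rho(s)(0)=1$, every $\gamma_i$ is supported in $2D\Z^2\setminus\{0\}$.

The polygonal path
$$
(0,0)\to(1,0)\to(1,1)\to(v_{i1},1)\to v_i
$$
stays at distance at least $1$ from $2\Z^2\setminus\{0\}$. Dilate it by $D$, and let $0=x_{i,0},x_{i,1},\dots,x_{i,L_i}=Dv_i$ be the consecutive lattice points on the dilated path. Allocate new registers $p_{i,k}$ with contents $\sh{x_{i,k}}{\gamma_i}$. With $\delta=x_{i,k+1}-x_{i,k}$, print the local words
\begin{gather}
p_{i,0}^{-1}\,g_i,\label{eq:source}\\
p_{i,k+1}^{-1}\cdot\sh\delta{p_{i,k}}\ \text{ if }\delta\in\{e_1,e_2\},
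\qquad
p_{i,k}^{-1}\cdot\sh{-\delta}{p_{i,k+1}}\ \text{ otherwise},\label{eq:wire}\\
p^{-1}\prod_i p_{i,L_i}^{\,\varepsilon_i}.\label{eq:end}
\end{gather}
This completes the service of the task.

\begin{lem}\label{lem:merge}
If the task $(n,c,w,w')$ is served, then $wT^c$ and $w'T^c$ are $\phi^n$-conjugate in $U$.
\end{lem}

\begin{proof}
The relations \eqref{eq:source} and \eqref{eq:wire} give $p_{i,k}=\sh{x_{i,k}}{g_i}$ in $U$. So \eqref{eq:end} gives \eqref{eq:want}. For $u=\sh{-o}p$ this reads
$$
u=\phi^l(w)\cdot\sh{2^lc}{\phi^n(u)}\cdot\phi^l(w')^{-1}.
$$
By Lemma~\ref{lem:semi}, $\phi^l(wT^c)$ and $\phi^l(w'T^c)$ are $\phi^n$-conjugate. It remains to recall that $n\mid l$.
\end{proof}

\begin{lem}\label{lem:far}
The contents of $p$ and of the $p_{i,k}$ are trivial for $|v|<D$, and in particular for $|v|\le m+1$. They satisfy {\rm(C)}.
\end{lem}

\begin{proof}
The content of $p$ is supported in $De_1+2D\Z^2$. The content of $p_{i,k}$ is supported in $x_{i,k}+(2D\Z^2\setminus\{0\})$, and $x_{i,k}$ is at distance at least $D$ from $2D\Z^2\setminus\{0\}$. This proves the first claim.

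Each of these contents is a translate of $\psi^l\rho(s)$, $\psi^l(f)$ or $\psi^{l+n}(f)$. The translation vector has norm at most $D$ times a constant depending only on the task. By \eqref{eq:psi} and Lemma~\ref{lem:solve}, the value at $v$ is computed from values $\rho(s)(u)$ with $|u|\le|v|/D+Q$. Here $Q\ge1$ is computable from the task and does not depend on $l$. For $|v|\ge D\ge4Q$ we have $|v|/D+Q\le|v|/2$.
\end{proof}

The paths must go around the points of $2D\Z^2\setminus\{0\}$. This is the reason for working in the plane rather than on the line.

\subsection{Construction of $\rho$}
After step $m$ the following will hold.
\begin{itemize}
\item[(A$_m$)] The functions $\rho(a),\rho(b),\rho(t)$ are defined for $|v|\le m+1$. At these points $\rho(z)$ agrees with the content of $z$, for every register $z$.
\item[(B$_m$)] All $\rho(s)$, $s\in S$, are defined for $|v|\le m$. At these points $\rho(r)=1$ for every $r\in\cP$.
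\end{itemize}
We obtain (A$_4$) and (B$_4$) by setting all the values involved equal to $1$. Step $m\ge5$ has three parts.

\smallskip
(a) Among the first $m$ tasks, serve those that are ready and not yet served. By Lemma~\ref{lem:far} this preserves (A$_{m-1}$).

(b) Consider in turn the points with $|v|=m+1$. Since $(m+2)/2\le m-1$, all contents at $v$ can be computed, by (C). Only finitely many registers have been allocated. So Lemma~\ref{lem:memory} supplies $\rho(a)(v)$, $\rho(b)(v)$ and $\rho(t)(v)$. This gives (A$_m$).

(c) Consider in turn the points with $|v|=m$. Define $h_v:F\to K$ by $h_v(\sh ux)=\rho(x)(v-u)$ for $\sh ux\in X$. Apply Lemma~\ref{lem:higman}(2) to $h_v$, and let $\rho(y)(v)$ be the image of $y\in Y$. This gives (B$_m$).

\smallskip
Part (c) is justified by the following lemma, which completes the induction.

\begin{lem}\label{lem:valid}
If {\rm(A$_m$)} and {\rm(B$_{m-1}$)} hold and $|v|=m$, then $h_v(\cL)=1$.
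\end{lem}

\begin{proof}
By (A$_m$), the image of a local word under $h_v$ is found by replacing each register by its current content and evaluating at $v$. For this proof, extend the functions $\rho(s)$ by $1$ to all of $\Z^2$. By (C) this does not affect the contents on the ball of radius $m+1$.

On that ball $\rho(\wh s)=\psi\rho(s)$. By induction on $k$ we get, on the same ball,
\begin{equation}\label{eq:equiv}
\rho(\phi^k(g))=\psi^k\rho(g)\qquad\text{for all words $g$ in $S$ and all $k\ge1$.}
\end{equation}
We go through the words of $\cL$.

\emph{Words from blocks other than $Z_j$.} All their registers have content $1$.

\emph{The words \eqref{eq:init}.} Those of the first kind vanish by the definition of the contents. The word $\wh r$ gives $(\psi\rho(r))(v)$. This is either $1$ or $\alpha(\rho(r)(v/2))$, and the latter is trivial by (B$_{m-1}$).

\emph{Words of a task already served.} By \eqref{eq:equiv} and (A$_m$) we have $\rho(g_i)(v)=\gamma_i(v)$, so the words \eqref{eq:source} vanish. The words \eqref{eq:wire} vanish by the definition of the contents. The word \eqref{eq:end} gives the value at $v$ of
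$$
\sh o{\psi^l}\bigl(f^{-1}\cdot\rho(w)\cdot\sh c{\psi^n(f)}\cdot\rho(w')^{-1}\bigr),
$$
which is trivial by \eqref{eq:f2}.

\emph{Words printed at a later step.} We do not assume here that the later steps are correct, or that they terminate. Whatever happens, a word printed later has the form \eqref{eq:source}, \eqref{eq:wire} or \eqref{eq:end}, with $2^l>m$, and with registers $p$, $p_{i,k}$ that are at present unallocated. The current contents of these registers are $1$. So it suffices to check that $\rho(g_i)(v)=1$. If $g_i=\phi^l(s)$, this follows from \eqref{eq:equiv}, because $0<|v|<2^l$. If $g_i=\phi^n(p)$, it follows from \eqref{eq:equiv}, because $\rho(p)$ is trivial on the ball of radius $m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
The implication (2)$\Rightarrow$(3) is trivial, and (3)$\Rightarrow$(1) is Corollary~\ref{cor:nec}.

Let $r_n\ge(2^n-1)^2$ be admissible, and let $g$ be the corresponding computable function. The function $\max\{1,\,g(n,k)-(2^n-1)^2+1\}$ shows that $r_n-(2^n-1)^2+1$ is admissible too. By Lemma~\ref{lem:adm} we can choose relations $E_n$ with these numbers of classes. Run the algorithm.

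By induction all steps terminate and are correct. Let $\Lambda$ be the union of the resulting chain of groups, and $K$ its subgroup of degree $0$. By the properties (B$_m$), the functions $\rho(s)$ together with $\rho(T^v)=T^v$ define a homomorphism
$$
\rho:U\to K^{\Z^2}\rtimes\Z^2 .
$$
By the properties (A$_m$) we have $\rho\phi=\psi\rho$. We count the $\phi^n$-conjugacy classes using Lemma~\ref{lem:semi}.

Let $0\ne c\in C_n$. Every task $(n,c,w,w')$ is served. By Lemma~\ref{lem:merge} the coset $NT^c$ lies in a single class. This accounts for $(2^n-1)^2-1$ classes.

Let $c=0$. We claim that $w,w'\in N$ are $\phi^n$-conjugate if and only if \eqref{eq:labels} holds. If it holds, the task $(n,0,w,w')$ eventually becomes ready and is served, and Lemma~\ref{lem:merge} applies. Conversely, let $u=w\,\phi^n(u)\,w'^{-1}$ with $u\in N$. Apply $\rho$ and evaluate at $0$. We see that $\rho(u)(0)$ conjugates $\rho(w)(0)\tau^n$ to $\rho(w')(0)\tau^n$. This happens in some group of the chain, so (L1) gives \eqref{eq:labels}.

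Finally, taking translates of $z_*$ for $w$, we obtain all the $y_{n,i}$ as elements $\rho(w)(0)\tau^n$. By (L2), the classes meeting $N$ therefore correspond bijectively to the classes of $E_n$. Hence $R(\phi^n)=r_n$.
\end{proof}

\section{Examples and questions}\label{sec:ex}

By Theorem~\ref{teo:main}, for every computable sequence $a_n\in\N_0$ there is a tame endomorphism of $U$ with $R(\phi^n)=(2^n-1)^2+a_n$. Its zeta function is
$$
R_\phi(z)=\frac{(1-2z)^2}{(1-z)(1-4z)}\,\exp\sum_{n\ge1}\frac{a_n}{n}\,z^n .
$$

\begin{ex}\label{ex:exp}
Let $a_1=1$ and $a_n=0$ for $n>1$. Then $R(\phi)=2$ and $R(\phi^2)=9$. The sequence $(2^n-1)^2=4^n-2\cdot2^n+1$ satisfies the Gauss congruences. So the left-hand side of \eqref{eq:gauss} is congruent to $\mu(n)$, and the congruence fails for every square-free $n>1$. The last factor of the zeta function is $e^z$. By Theorem~\ref{teo:congr}, the group $U$ is not residually finite.
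\end{ex}

\begin{ex}
For $a_n=n!$ the endomorphism is tame, but its zeta function has radius of convergence $0$.
\end{ex}

\begin{ex}
Admissible sequences may take the value $\infty$, and need not be computable. So there is an endomorphism of $U$ with $R(\phi)=\infty$ and $R(\phi^n)<\infty$ for all $n\ge2$. There is also a tame one for which $R(\phi^n)-(2^n-1)^2$ is the characteristic function of the halting set.
\end{ex}

The lower bound in Theorem~\ref{teo:main} is the contribution of the doubling map on the quotient $\Z^2$. The expansion of this map is what makes the recursion of Section~\ref{sec:fp} terminate. So our method does not answer the following questions.

\smallskip
\noindent{\bf Question 1.} Is every admissible sequence realized by an endomorphism of a finitely presented group?

\smallskip
\noindent{\bf Question 2.} Do the Gauss congruences hold for tame \emph{automorphisms} of finitely presented groups?

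\section{Realization of Reidemeister numbers by continuous maps}\label{sec:top}

\begin{teo}\label{teo:top}
For every $k\ge4$ there is a closed connected smooth $k$-manifold $M$ with the following property. For any sequence $r_n\in\N\cup\{\infty\}$ with $r_n\ge(2^n-1)^2$ for all $n$, the following are equivalent:
\begin{enumerate}
\item the sequence is admissible;
\item there is a smooth map $f:M\to M$ with $R(f^n)=r_n$ for all $n$;
\item there is a continuous self-map $f$ of a connected compact polyhedron with $R(f^n)=r_n$ for all $n$.
\end{enumerate}
\end{teo}

\begin{proof}
Let $W$ be the $2$-complex of a finite presentation of $U$. Let $V$ be a $(k+1)$-dimensional handlebody with handles of index $0$, $1$, $2$ modelled on the cells of $W$. Then $V$ is homotopy equivalent to $W$. Put $M=\partial V$. The manifold $V$ is obtained from a collar of $M$ by attaching handles of index at least $k-1\ge3$. Hence $M$ is connected, and $\pi_1(M)\to\pi_1(V)=U$ is an isomorphism.

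Let $r_n$ be admissible, and take $\phi$ from Theorem~\ref{teo:main}. Since $W$ is $2$-dimensional, the homomorphism $\phi:\pi_1(W)\to\pi_1(M)$ is induced by a map $W\to M$. The composition $M\subset V\simeq W\to M$ induces $\phi$ and is homotopic to a smooth map $f$. Then $R(f^n)=R(\phi^n)=r_n$.

The implication (2)$\Rightarrow$(3) holds because $M$ can be triangulated, and (3)$\Rightarrow$(1) follows from Corollary~\ref{cor:nec}.
\end{proof}

Corollary~\ref{cor:counter} follows from this theorem and Example~\ref{ex:exp}. Theorem~\ref{teo:congr} has the following topological form.

\begin{cor}
Let $f$ be a continuous self-map of a connected compact polyhedron with residually finite fundamental group. If $R(f^n)$ is finite, then so is $R(f^d)$ for every $d\mid n$, and
$$
\sum_{d\mid n}\mu(d)\,R(f^{n/d})\equiv0\pmod n .
$$
\end{cor}

\end{document}
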